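\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\qe}{\mathbf{q}}
\newcommand{\ze}{\mathbf{z}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Err}{\operatorname{Err}_\eps}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Eb}{E_{\mathrm{bulk}}}
\newcommand{\Eco}{E_{\mathrm{corr}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Convergence Rates for the Navier-Stokes/Allen-Cahn\\ Approximation of Classical Two-Phase Flows}
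\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made when the two-phase flow of incompressible fluids with equal viscosities and surface tension is replaced by a Navier-Stokes/Allen-Cahn system with interface width $\eps$ and mobility $m$. As long as the limit flow is smooth, we prove the error bound $C(\eps^2/m+m)$ for weak solutions with well-prepared data. It holds for $m=m_0\eps^\beta$ with $\beta\in(0,2)$ in two dimensions and $\beta\in(0,\frac{19}{10})$ in three dimensions. The previously known bound was $C(\eps/\sqrt m+m)$, so the best rate improves from $\eps^{2/3}$ to $\eps$. Unless the area of the interface is constant in time, we prove a matching lower bound, and we show in both dimensions that convergence holds if and only if $\eps^2\ll m\ll1$. The proof uses a relative entropy with a corrector that accounts for the stretching of the transition layer.
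\end{abstract}

\section{Introduction}

A phase-field description of two immiscible fluids contains two parameters which are absent from the classical free boundary problem: the width $\eps$ of the transition layer and the mobility $m$. A large mobility makes the interface slip relative to the fluid. A small mobility allows the flow to distort the layer, which falsifies the surface tension. In the present work we determine the size of both errors. It turns out that they balance for $m\sim\eps$, and that the approximation is then of first order.

More precisely, let $\Omega\subseteq\R^d$, $d=2,3$, be a bounded smooth domain. We consider the model of Liu and Shen \cite{LiuShen},
\begin{subequations}\label{NSAC}
\begin{alignat}{2}
\partial_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Delta\ve_\eps+\nabla p_\eps&=-\eps\Div(\nabla\varphi_\eps\otimes\nabla\varphi_\eps)&\quad&\text{in }\Omega\times(0,T_0),\\
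\Div\ve_\eps&=0&&\text{in }\Omega\times(0,T_0),\\
\partial_t\varphi_\eps+\ve_\eps\cdot\nabla\varphi_\eps&=-\tfrac m\eps H_\eps&&\text{in }\Omega\times(0,T_0),\label{AC}\\
(\ve_\eps,\varphi_\eps)&=(0,-1)&&\text{on }\partial\Omega\times(0,T_0),\\
(\ve_\eps,\varphi_\eps)|_{t=0}&=(\ve_{0,\eps},\varphi_{0,\eps})&&\text{in }\Omega,\label{IC}
\end{alignat}
\end{subequations}
where $\eps\in(0,1]$, $m=m_\eps>0$ and $H_\eps:=-\eps\Delta\varphi_\eps+\frac1\eps W'(\varphi_\eps)$. The potential $W\in C^2(\R)$ is even, with $W(\pm1)=0$ and $W(y)\ge c\min\{|y-1|^2,|y+1|^2\}$ for some $c>0$. We write
\[
\psi(y):=\int_{-1}^y\sqrt{2W},\qquad\sigma:=\psi(1),\qquad\psi_\eps:=\psi(\varphi_\eps).
\]
The limit system is
\begin{subequations}\label{TP}
\begin{alignat}{2}
\partial_t\ve+\ve\cdot\nabla\ve-\Delta\ve+\nabla p=0,\qquad\Div\ve&=0&\quad&\text{in }\Omega_t^\pm,\\
\llbracket\nabla\ve+(\nabla\ve)^\top-p\,\mathrm{I}\rrbracket\no&=-\sigma H\no&&\text{on }\Gamma_t,\label{stress}\\
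\llbracket\ve\rrbracket=0,\qquad V&=\no\cdot\ve&&\text{on }\Gamma_t,\\
\ve&=0&&\text{on }\partial\Omega.
\end{alignat}
\end{subequations}
Here $\Omega_t^+\Subset\Omega$, $\Gamma_t=\partial\Omega_t^+$ and $\Omega_t^-=\Omega\setminus\overline{\Omega_t^+}$. The unit normal $\no$ points into $\Omega_t^+$, $H=-\Div_{\Gamma_t}\no$ is the mean curvature, $V$ is the normal velocity, and $\llbracket\cdot\rrbracket$ is the trace from $\Omega_t^+$ minus the trace from $\Omega_t^-$. Throughout we fix a solution of \eqref{TP} on $[0,T_0]$ which is smooth in the following sense: $\Gamma_t$ evolves smoothly, and $\ve,p$ are smooth up to the boundary in each space-time phase. With $\chi(\cdot,t):=\chi_{\Omega_t^+}$, the error to be studied is
\[
\Err:=\sup_{t\in[0,T_0]}\Big(\|(\ve_\eps-\ve)(t)\|_{L^2(\Omega)}+\|(\sigma\chi-\psi_\eps)(t)\|_{L^1(\Omega)}\Big).
\]

The closest earlier result is due to Abels, Fischer, and Moser \cite[Theorem~1.1]{AFM}. For $m=m_0\eps^\beta$, $\beta\in(0,2)$, and well-prepared data they proved
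\begin{equation}\label{old}
\Err+\|\nabla\ve_\eps-\nabla\ve\|_{L^2(\Omega\times(0,T_0))}\le C\Big(\frac{\eps}{\sqrt m}+m\Big).
\end{equation}
This gives at best the rate $\eps^{2/3}$, and it led them to suggest the choice $m\sim\eps^{2/3}$. They also remarked that their method extends to $m\gtrsim\eps^2|\log\eps|^3$. Before that, Abels, Fei, and Moser \cite{AFeiM} had treated $m=\sqrt\eps$ in two dimensions for short times, allowing different viscosities. For the scalar equation \eqref{AC} with a prescribed smooth velocity, Abels studied the scaling $m\sim\eps$ by asymptotic expansions \cite{A1,A2} and showed that the capillary term has the wrong limit if $\beta>2$ \cite{A1}. See \cite{AbelsLengeler} for a related counterexample. For Navier-Stokes/Cahn-Hilliard systems the best scaling of the mobility has been investigated formally and numerically in \cite{Magaletti,Demont}.

If $m$ is kept fixed, the limit is different: the interface moves with velocity $\no\cdot\ve+mH$. This case has been treated by expansions and spectral estimates \cite{AbelsLiu,AbelsFei}, most recently in three dimensions by Abels, Fei, Liu, and Moser \cite{AFLM}, and by varifold methods in two dimensions by Liu and Tonegawa \cite{LiuTonegawa}. Hensel and Liu \cite{HL} treated it by the relative entropy method, building on Fischer, Laux, and Simon \cite{FLS} and Fischer and Hensel \cite{FH}. That method underlies both \cite{AFM} and the present paper.

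As in \cite{AFM}, we measure the initial error by
\begin{align*}
\mathcal I_\eps:={}&\int_\Omega\frac12|\ve_{0,\eps}-\ve(0)|^2+\frac\eps2|\nabla\varphi_{0,\eps}|^2+\frac1\eps W(\varphi_{0,\eps})-\xi(0)\cdot\nabla\psi(\varphi_{0,\eps})\,dx\\
&+\int_\Omega|\sigma\chi(0)-\psi(\varphi_{0,\eps})|\min\{\operatorname{dist}(x,\Gamma_0),1\}\,dx,
\end{align*}
where $\xi$ is the extension of $\no$ defined in \eqref{xi}. Our main results are the following two theorems.

\begin{theorem}[\textbf{Convergence}]\label{th_conv}
Let $m=m_\eps\in(0,1]$ and let $(\ve_\eps,\varphi_\eps)$ be weak solutions of \eqref{NSAC} in the sense of Remark~\ref{rem_weak}.
\begin{enumerate}
\item Fix $C_0>0$ and an exponent $\beta_*>0$ with $\beta_*<2$ if $d=2$ and $\beta_*<\frac{19}{10}$ if $d=3$. Suppose that $m\ge\eps^{\beta_*}$ and $\mathcal I_\eps\le C_0(\eps^2/m+m)^2$. Then for all small $\eps$
\begin{equation}\label{new}
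\Err+\|\nabla\ve_\eps-\nabla\ve\|_{L^2(\Omega\times(0,T_0))}\le C\Big(\frac{\eps^2}{m}+m\Big).
\end{equation}
\item There is $\lambda_0>0$ such that, for $d=2,3$ and whenever $\eps^2/m\le\lambda_0$,
\[
\Err+\|\nabla\ve_\eps-\nabla\ve\|_{L^2(\Omega\times(0,T_0))}\le C\Big(\sqrt{\mathcal I_\eps}+\frac{\eps}{\sqrt m}+m\Big).
\]
\end{enumerate}
The constants $C$ do not depend on $\eps$, $m$ or the weak solution. There are initial data with $\mathcal I_\eps\le C\eps^2$. They are admissible in the first part, since $2\eps\le\eps^2/m+m$.
\end{theorem}

\begin{theorem}[\textbf{Lower Bound}]\label{th_lower}
Suppose that $t\mapsto\Hc^{d-1}(\Gamma_t)$ is not constant on $[0,T_0]$. Then there is $c>0$ such that for all $\eps\in(0,1]$, all $m>0$ and every weak solution of \eqref{NSAC}
\[
\Err+\mathcal I_\eps\ge c\min\Big\{1,\frac{\eps^2}m+m\Big\}.
\]
\end{theorem}

Some comments are in order. First, for $m=m_0\eps^\beta$ the exponent $\min\{\beta,1-\frac\beta2\}$ in \eqref{old} becomes $\min\{\beta,2-\beta\}$ in \eqref{new}. This is a gain whenever $\beta>\frac23$. In that range our assumption on the data is stronger than the one in \cite{AFM}. Some strengthening is unavoidable, because \eqref{new} includes the time $t=0$.

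Second, suppose that $\mathcal I_\eps=O(\eps^2)$ and that the area of $\Gamma_t$ varies, as it does for instance if $\int_{\Gamma_0}H\no\cdot\ve\ne0$. Then the rate in \eqref{new} is exact. Moreover, in both dimensions and among all choices of $m_\eps>0$,
\[
\Err\to0\iff\eps^2\ll m_\eps\ll1,\qquad\qquad\Err=O(\eps)\iff m_\eps\sim\eps,
\]
and no choice gives $\Err=o(\eps)$. In particular, convergence fails in the critical case $m=m_0\eps^2$.

Third, one case is not settled here. For $d=3$ and $\beta\in[\frac{19}{10},2)$ the two theorems only place the error between $c\eps^{2-\beta}$ and $C\eps^{1-\beta/2}$. The restriction comes from the trace estimate \eqref{trace}, and we do not know whether it is necessary.

\begin{remark}\upshape\label{rem_weak}
We work with the energy-dissipating weak solutions used in \cite{HL,AFM}; see \cite[Remark~1.2]{AFM} for their existence. The following properties will be used. We have
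\begin{align*}
\ve_\eps&\in C_w([0,T_0];L^2_\sigma(\Omega))\cap L^2(0,T_0;H^1_0(\Omega)^d),\\
\varphi_\eps&\in L^\infty(0,T_0;H^1(\Omega))\cap L^2(0,T_0;H^2(\Omega))\cap W^1_{4/3}(0,T_0;L^2(\Omega)),\qquad|\varphi_\eps|\le1,
\end{align*}
and \eqref{AC}--\eqref{IC} hold almost everywhere. For every $T\in[0,T_0]$ and every solenoidal Lipschitz field $\ze$ on $\overline\Omega\times[0,T_0]$ vanishing on $\partial\Omega$,
\begin{equation}\label{weak}
\int_\Omega\ve_\eps\cdot\ze\,dx\Big|_0^T=\int_0^T\!\!\int_\Omega\ve_\eps\cdot\partial_t\ze+(\ve_\eps\otimes\ve_\eps-\nabla\ve_\eps+\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps):\nabla\ze\,dx\,dt.
\end{equation}
Finally, for every $T\in[0,T_0]$,
\begin{equation}\label{energy}
\int_\Omega\frac12|\ve_\eps|^2+\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps W(\varphi_\eps)\,dx\Big|_0^T+\int_0^T\!\!\int_\Omega|\nabla\ve_\eps|^2+\frac m\eps H_\eps^2\,dx\,dt\le0.
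\end{equation}
\end{remark}

Let us describe what is new in the proof. The layer relaxes to the optimal profile on the time scale
\[
\lambda:=\eps^2/m.
\]
The normal strain $a=\no\cdot(\nabla\ve)\no$ therefore distorts the profile by $O(\lambda)$, and does work at a rate of order $\lambda$. In \cite{AFM} this work enters the relative entropy inequality as a source term, which leads to the error $\sqrt\lambda$. However, to leading order the work is cancelled by the Allen-Cahn dissipation. We exhibit the cancellation by adding an explicit corrector to the relative entropy, somewhat in the spirit of the perturbed test function method \cite{Evans}. Its time derivative completes the dissipation and the work to a perfect square.

For this we need to evaluate the stretching term up to errors of order $\lambda^2$. The idea of integrating by parts against a function that vanishes on the diffuse interface is taken from \cite[Section~4.2]{AFM}. There the function is built from a Lipschitz graph approximating a level set. We use a truncation of $\eps\theta_0^{-1}(\varphi_\eps)$ instead, where $\theta_0$ is the optimal profile. This substitute for the distance function is classical, see e.g.\ \cite{Ilmanen}. It produces a cubic remainder, which we control by a relative version of the inequality $\int|\nabla h|^4/h^2\le C\int|\nabla^2h|^2$, cf.\ \cite{LionsVillani}. Finally, we compare directly with \eqref{TP}. The auxiliary $m$-dependent free boundary problem of \cite{AFM} is not needed.

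The paper is organized as follows. Section~\ref{sec_func} introduces the functionals. In Section~\ref{sec_stab} we state the stability estimate and deduce Theorem~\ref{th_conv}. The evolution of the functionals is estimated in Sections~\ref{sec_rel} and~\ref{sec_corr}, and the stability estimate is proved in Section~\ref{sec_proof}. Section~\ref{sec_lower} contains the proof of Theorem~\ref{th_lower}.

We close with notation. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $(\nabla\ve)_{ij}=\partial_jv_i$, and
\[
\we:=\ve_\eps-\ve,\qquad D_t:=\partial_t+\ve\cdot\nabla.
\]
The measures $dx$ and $d\Hc^{d-1}$ are usually omitted. A function defined on $[-1,1]$ that appears in an expression on $\Omega$ is evaluated at $\varphi_\eps$. Unless indicated otherwise, constants $c,C>0$ depend only on $\Omega$, $W$, $T_0$, the solution of \eqref{TP}, and the fixed cutoffs and extensions chosen below.

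\section{The Energy Functionals and their Coercivity Properties}\label{sec_func}

On $[-1,1]$ let $s:=\sqrt{2W}$ and $Z(y):=\int_0^y1/s$, with $Z(\pm1)=\pm\infty$. Then $s$ is even, $Z$ is odd, and $\theta_0:=Z^{-1}$ is the optimal profile. The assumptions on $W$ give $W'(\pm1)=0<W''(\pm1)$, and hence
\begin{equation}\label{s}
s\in C^1([-1,1]),\qquad ss'=W',\qquad c(1-|y|)\le s(y)\le C(1-|y|),\qquad s\le C\exp(-c|Z|).
\end{equation}
Let $d_\Gamma$ be the signed distance to $\Gamma_t$, positive in $\Omega_t^+$. Choose $\delta>0$ such that $\{|d_\Gamma|\le2\delta\}$ lies in $\Omega\times[0,T_0]$ and $d_\Gamma$ is smooth there. On this set we put $\no:=\nabla d_\Gamma$.

\subsection{Relative Entropy}

Fix a smooth even $\bar\eta\colon\R\to[0,1]$, supported in $[-1,1]$, with $c\tau^2\le1-\bar\eta(\tau)\le C\tau^2$ for $|\tau|\le1$. Set
\begin{equation}\label{xi}
\xi:=\bar\eta(d_\Gamma/\delta)\no,\qquad k:=1-|\xi|^2.
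\end{equation}
Then $\xi$ is a smooth gradient field with compact support in $\Omega$, $\Div\xi=-H$ on $\Gamma_t$, and $k$ is comparable to $\min\{d_\Gamma^2,1\}$. We also fix a smooth function $a$ with compact support in $\Omega\times[0,T_0]$ such that
\[
a=-\Div_{\Gamma_t}\ve=\no\cdot(\nabla\ve)\no\quad\text{on }\Gamma_t.
\]

\begin{lemma}[\textbf{Properties of $\ve$ and $\xi$}]\label{lem_xi}
The field $\ve(t)$ is bounded in $W^2_\infty(\Omega)^d$ uniformly in $t$. For solenoidal $\ze\in H^1_0(\Omega)^d$,
\begin{equation}\label{weaklimit}
\int_\Omega D_t\ve\cdot\ze+\nabla\ve:\nabla\ze=\sigma\int_{\Gamma_t}H\no\cdot\ze=\sigma\int_\Omega\chi\,\ze\cdot\nabla\Div\xi.
\end{equation}
Moreover,
\begin{equation}\label{calib}
|(\nabla\xi)\xi|\le C\sqrt k,\qquad\big|D_t|\xi|^2\big|\le Ck,\qquad|D_t\xi+(\nabla\ve)^\top\xi-a\xi|\le C\sqrt k.
\end{equation}
\end{lemma}

\begin{proof}
Since $\llbracket\ve\rrbracket=0$, we have $\llbracket\nabla\ve\rrbracket=\mathbf j\otimes\no$ for some $\mathbf j$, and $\mathbf j\cdot\no=0$ by incompressibility. Then \eqref{stress} gives $\mathbf j=0$ and $\llbracket p\rrbracket=\sigma H$. This proves the first claim, and \eqref{weaklimit} follows by integration by parts.

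The function $D_td_\Gamma$ vanishes on $\Gamma_t$. Together with $\bar\eta'(0)=0$ this gives the first two bounds in \eqref{calib}. It also shows that $\nabla D_td_\Gamma=D_t\no+(\nabla\ve)^\top\no$ is normal on $\Gamma_t$. Its normal component there is $a$, because $|\no|=1$. Hence $D_t\xi+(\nabla\ve)^\top\xi-a\xi$ vanishes on $\Gamma_t$. Since this field is Lipschitz in $x$, the last bound follows.
\end{proof}

We use the variables
\[
b:=\frac{s(\varphi_\eps)}{\sqrt\eps},\qquad\qe:=\sqrt\eps\nabla\varphi_\eps-b\xi,\qquad\rho:=kb-\xi\cdot\qe,\qquad e:=\frac12|\qe|^2+\frac12kb^2.
\]
They satisfy
\begin{equation}\label{alg}
\begin{gathered}
\nabla\psi_\eps=b(\qe+b\xi),\qquad\sqrt\eps\,\xi\cdot\nabla\varphi_\eps=b-\rho,\qquad\rho^2\le4e,\\
e=\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps W(\varphi_\eps)-\xi\cdot\nabla\psi_\eps.
\end{gathered}
\end{equation}
Thus the relative entropy of \cite{FLS,HL} is
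\[
E(t):=\int_\Omega\frac12|\we|^2+e.
\]

\subsection{Bulk Error Functional}

Let $\bar\vartheta$ be smooth, odd and nondecreasing, with $\bar\vartheta'(0)>0$ and $\bar\vartheta=1$ on $[1,\infty)$. Set $\vartheta:=\bar\vartheta(d_\Gamma/\delta)$, so that $|\vartheta|$ is comparable to $\sqrt k$. We define
\[
u:=\sigma\chi-\psi_\eps,\qquad\Eb:=\int_\Omega u\vartheta=\int_\Omega|u||\vartheta|,\qquad\Ec:=E+\Eb.
\]
Note that $\Ec(0)$ is comparable to $\mathcal I_\eps$. The next estimate is known, cf.\ \cite{FLS,HL}.

\begin{lemma}[\textbf{Coercivity of $\Eb$}]\label{lem_bulk}
For $z\in H^1(\Omega)$ we have $\int_\Omega|u||z|\le C\sqrt{\Eb}\,\|z\|_{H^1(\Omega)}$. In particular, $\|u\|_{L^1(\Omega)}\le C\sqrt{\Eb}$.
\end{lemma}

\begin{proof}
On each normal segment $\{x'+\tau\no(x'):|\tau|<\delta\}$, $x'\in\Gamma_t$, the bound $|u|\le\sigma$ and the one-dimensional Sobolev inequality give
\[
\Big(\int_{-\delta}^\delta|u|\,d\tau\Big)^2\le C\int_{-\delta}^\delta|u||\tau|\,d\tau,\qquad\sup_{|\tau|<\delta}|z|^2\le C\int_{-\delta}^\delta|z|^2+|\nabla z|^2\,d\tau.
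\]
Now use the Cauchy-Schwarz inequality on $\Gamma_t$. On $\{|d_\Gamma|\ge\delta\}$ use $u^2\le\sigma u\vartheta$.
\end{proof}

\subsection{Integrals over the Transition Layer}

For a bounded Borel function $\omega$ on $[-1,1]$ let
\[
\Psi_\omega(y):=\int_{-1}^y\omega s,\qquad\av\omega:=\Psi_\omega(1).
\]
The chain rule and \eqref{alg} give
\begin{equation}\label{layer}
\omega b^2=\xi\cdot\nabla\big(\Psi_\omega(\varphi_\eps)\big)+\omega b\rho.
\end{equation}
If $\omega\ge0$, then $0\le\Psi_\omega\le\av\omega$ and $\omega b|\rho|\le\frac12\omega b^2+2\omega e$. Integrating \eqref{layer} by parts, we obtain
\begin{equation}\label{mass}
\int_\Omega\omega b^2\le C\av\omega+4E\sup\omega\qquad\text{for }\omega\ge0.
\end{equation}

From now until the end of Section~\ref{sec_proof} we assume $m\le1$ and $\lambda\le1$, and we put
\[
K:=\lambda^{-1/2},\qquad f:=\max\{-K,\min\{Z,K\}\},\qquad\Rc(t):=\Ec(t)+\lambda^2+m^2.
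\]
The function $f$ is odd and Lipschitz on $[-1,1]$. We shall often use that $\eps K=\sqrt m\le1$ and $\eps^2=\lambda m\le\Rc$.

By \eqref{s} we have $\av{(1+|f|)^4}\le C$ and $\av{1_{\{|Z|\ge K\}}}\le C\exp(-cK)\le C\lambda^2$. So \eqref{mass} yields
\begin{equation}\label{moments}
\int_\Omega(1+|f|)^jb^2\le C(1+K^jE)\quad(j=0,\dots,4),\qquad\int_{\{|Z(\varphi_\eps)|\ge K\}}b^2\le C\Rc.
\end{equation}
In particular,
\begin{equation}\label{small}
m\|b\|+\eps\|(1+|f|)b\|+\lambda\|(1+|f|)^2b\|\le C\sqrt\Rc.
\end{equation}

\begin{lemma}[\textbf{Concentration on the Interface}]\label{lem_conc}
Let $j\in\{0,1,2\}$ and $|\omega|\le(1+|f|)^j$. If $\av\omega=0$, then
\begin{equation}\label{Psi}
|\Psi_\omega|\le C(1+|f|)^js^2.
\end{equation}
For any value of $\av\omega$ and all $\zeta\in W^1_\infty(\Omega)$,
\begin{equation}\label{conc}
\Big|\int_\Omega\zeta\omega b^2-\av\omega\int_{\Gamma_t}\zeta\Big|\le C\|\zeta\|_{W^1_\infty}\big(\sqrt\Rc+K^j\Ec\big).
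\end{equation}
\end{lemma}

\begin{proof}
For $0\le y<y'<1$ we have $0\le f(y')-f(y)\le Z(y')-Z(y)\le C\log\frac{1-y}{1-y'}$. If $\av\omega=0$, the substitution $1-y'=(1-y)\tau$ therefore gives
\[
|\Psi_\omega(y)|\le\int_y^1(1+f)^js\le C(1-y)^2\int_0^1\big(1+f(y)+|\log\tau|\big)^j\tau\,d\tau.
\]
This proves \eqref{Psi} for $y\ge0$. The case $y\le0$ is symmetric.

For general $\omega$ we apply \eqref{Psi} to a multiple of $\tilde\omega:=\omega-\av\omega/\sigma$. We have $\Psi_\omega(\varphi_\eps)-\av\omega\chi=\Psi_{\tilde\omega}(\varphi_\eps)-\av\omega u/\sigma$ and $s^2=\eps b^2$. Hence \eqref{moments} and Lemma~\ref{lem_bulk} give
\[
\|\Psi_\omega(\varphi_\eps)-\av\omega\chi\|_{L^1(\Omega)}\le C\eps(1+K^jE)+C\sqrt{\Eb}.
\]
Multiply \eqref{layer} by $\zeta$ and integrate by parts. Then \eqref{conc} follows from $-\int_\Omega\chi\Div(\zeta\xi)=\int_{\Gamma_t}\zeta$ and $\|\omega b\|\|\rho\|\le C(1+K^j\sqrt E)\sqrt E$.
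\end{proof}

We call an exponent $r$ \emph{admissible} if $r\in(2,\infty)$ for $d=2$, and if $r=6$ for $d=3$.

\begin{lemma}[\textbf{Trace Estimate}]
For admissible $r$ and $z\in H^1_0(\Omega)$,
\begin{equation}\label{trace}
\int_\Omega|z|(1+|f|)b^2\le C_r\|\nabla z\|\big(1+\eps^{-1/r}E^{1-1/r}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega:=1+|f|$ and $B:=\{|\rho|>b/2\}$. Then $\int_Bb^2\le16E$, and $b^2\le2b(b-\rho)+2b|\rho|1_B$ everywhere. With $\frac1\ell:=\frac12-\frac1r$, we obtain from \eqref{layer} and H\"older's inequality
\[
\int_\Omega|z|\omega b^2\le-2\int_\Omega\Psi_\omega\Div(|z|\xi)+2\|z\|_{L^r(\Omega)}\|\rho\|\,\|\omega b\|_{L^\ell(B)}.
\]
The first term is at most $C\|\nabla z\|$. Since $\ell>2$, \eqref{s} gives $\omega^\ell s^{\ell-2}\le C_r$, and so $(\omega b)^\ell\le C_r\eps^{1-\ell/2}b^2$. Thus $\|\omega b\|_{L^\ell(B)}\le C_r\eps^{-1/r}E^{1/2-1/r}$. We conclude with $\|\rho\|\le2\sqrt E$ and the Sobolev inequality.
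\end{proof}

\subsection{Corrector Functional}

Let $G:=\Psi_f$, and let $\gamma:=G/s^2$ on $(-1,1)$, $\gamma(\pm1):=0$. Since $f$ is odd, $\av f=0$. Hence \eqref{Psi} gives
\[
|\gamma|\le C(1+|f|),\qquad G(\varphi_\eps)/\eps=\gamma b^2.
\]
Set
\[
\kappa_K:=\int_{-1}^1fZs,\qquad\kappa:=\int_{-1}^1Z^2s=\int_\R\tau^2\theta_0'(\tau)^2\,d\tau.
\]
An integration by parts and \eqref{s} show that
\begin{equation}\label{kappa}
\av\gamma=\int_{-1}^1GZ'=-\kappa_K,\qquad\kappa-C\lambda^2\le\av{f^2}\le\kappa_K\le\kappa.
\end{equation}
We define the corrector by
\[
\Eco(t):=\lambda\Big(\frac1\eps\int_\Omega a\,G(\varphi_\eps)+\kappa_K\int_{\Gamma_t}a\Big).
\]
By \eqref{conc} with $j=1$ we have $|\Eco|\le C\lambda\sqrt\Rc+C\sqrt\lambda\,\Ec$. Thus, if $\lambda\le\lambda_0$ for a small constant $\lambda_0$,
\begin{equation}\label{corrsmall}
|\Eco|\le\tfrac12\Ec+C(\lambda^2+m^2).
\end{equation}

\section{Stability Estimate and Convergence Rates}\label{sec_stab}

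The dissipation will be expressed in terms of
\begin{equation}\label{N}
N:=\sqrt\eps H_\eps+\eps b\Div\xi,\qquad g:=afb,\qquad\tilde N:=N+\lambda g,\qquad\Dc:=\frac1\lambda\|\tilde N\|^2.
\end{equation}
Here $\frac1\lambda\|N\|^2$ is the relative dissipation familiar from \cite{FLS,HL,AFM}, and $-\lambda g$ is the leading part of $N$ caused by the strain.

\begin{theorem}[\textbf{Stability Estimate}]\label{th_stab}
There is $\lambda_0\in(0,1]$ such that for $m\le1$ and $\lambda\le\lambda_0$ every weak solution satisfies
\begin{equation}\label{stab1}
\sup_{[0,T_0]}\Ec+\int_0^{T_0}\|\nabla\we\|^2+\Dc\,dt\le C\big(\Ec(0)+\lambda+m^2\big).
\end{equation}
Moreover, for each admissible $r$ there are $c_r,C_r>0$ with the following property. If in addition
\begin{equation}\label{cond}
\lambda^2\eps^{-2/r}\big(\Ec(0)+\lambda^2+m^2\big)^{1-2/r}\le c_r,
\end{equation}
then
\begin{equation}\label{stab2}
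\sup_{[0,T_0]}\Ec+\int_0^{T_0}\|\nabla\we\|^2+\Dc\,dt\le C_r\big(\Ec(0)+\lambda^2+m^2\big).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec_proof}. We first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{th_conv}]
By Lemma~\ref{lem_bulk}, $\Err\le C\sup\sqrt\Ec$. So the second part follows from \eqref{stab1}.

For the first part, choose an admissible $r$ with $2-\beta_*>\frac1{2r-2}$. This is possible by the assumption on $\beta_*$. We have $\lambda\le\eps^{2-\beta_*}\le\lambda_0$ for small $\eps$, and $\Ec(0)\le C(\lambda+m)^2$. If $\lambda\le m$, then $\lambda\le\eps$, and the left-hand side of \eqref{cond} is at most $C\eps^{2-2/r}$. If $\lambda\ge m$, it is at most
\[
C\lambda^{4-4/r}\eps^{-2/r}\le C\eps^{(2-\beta_*)(4-4/r)-2/r}.
\]
Both exponents are positive. Hence \eqref{cond} holds for small $\eps$, and \eqref{stab2} gives \eqref{new}.

For the initial data we use the standard construction. Take $\ve_{0,\eps}=\ve(0)$ and $\varphi_{0,\eps}=\zeta\theta_0(d_\Gamma/\eps)+(1-\zeta)\operatorname{sign}d_\Gamma$, where $\zeta$ is a cutoff equal to $1$ on $\{|d_\Gamma|\le\delta\}$ and supported in $\{|d_\Gamma|<2\delta\}$. On $\{|d_\Gamma|\le\delta\}$ we have $\qe=b(\no-\xi)$, and hence $e\le Cd_\Gamma^2\,\eps^{-1}\theta_0'(d_\Gamma/\eps)^2$. The exponential decay of $\theta_0'$ and $1-|\theta_0|$ now gives $\mathcal I_\eps\le C\eps^2$.
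\end{proof}

The bound on $\Dc$ also identifies the energy dissipated by the phase field.

\begin{corollary}[\textbf{Dissipation}]
Under the assumptions of the first part of Theorem~\ref{th_conv},
\[
\int_0^{T_0}\frac m\eps\|H_\eps\|^2\,dt=\int_0^{T_0}\!\!\int_{\Gamma_t}\sigma mH^2+\kappa\frac{\eps^2}m(\Div_{\Gamma_t}\ve)^2\,d\Hc^{d-1}dt+O\big((\lambda+m)^{3/2}\big).
\]
\end{corollary}

\begin{proof}
With $h:=(\lambda af+\eps\Div\xi)b$ we have $\frac m\eps\|H_\eps\|^2=\frac1\lambda\|\tilde N-h\|^2$. By \eqref{conc}, \eqref{kappa} and $\av f=0$,
\[
\frac1\lambda\|h\|^2=\int_\Omega\big(\lambda a^2f^2+2\eps af\Div\xi+m(\Div\xi)^2\big)b^2=\int_{\Gamma_t}\big(\kappa\lambda a^2+\sigma mH^2\big)+O(\Rc).
\]
By \eqref{stab2}, $\sup\Rc+\int_0^{T_0}\Dc\,dt\le C(\lambda+m)^2$. The claim follows by expanding the square and using the Cauchy-Schwarz inequality.
\end{proof}

To leading order, the strained layer thus dissipates energy like an interface with dilatational surface viscosity $\kappa\eps^2/m$.

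\section{Relative Entropy Estimate}\label{sec_rel}

Let $F\in C^1([-1,1])$ and $\zeta\in C^1(\overline\Omega\times[0,T_0])$. By \eqref{AC}, the function $t\mapsto\int_\Omega\zeta F(\varphi_\eps)$ is absolutely continuous, with
\begin{equation}\label{transport}
\frac d{dt}\int_\Omega\zeta F(\varphi_\eps)=\int_\Omega F(\varphi_\eps)(D_t\zeta+\we\cdot\nabla\zeta)-\frac m\eps\int_\Omega\zeta F'(\varphi_\eps)H_\eps.
\end{equation}

\subsection{Preliminary Inequality}

The following computation is a variant of the one in \cite{HL}.

\begin{lemma}[\textbf{Relative Entropy Inequality}]\label{lem_rel}
For all $T\in[0,T_0]$,
\begin{align*}
E(T)+\int_0^T\|\nabla\we\|^2+\frac1\lambda\|N\|^2\,dt\le E(0)&+\int_0^T\Big(-\int_\Omega ab\,\xi\cdot\qe+\frac m\eps\int_\Omega Nb\Div\xi\Big)dt\\
&+C\int_0^T\Ec+\sqrt\Ec\,\|\nabla\we\|\,dt.
\end{align*}
\end{lemma}

\begin{proof}
The functional $E$ is the sum of the energy in \eqref{energy}, of $\int_\Omega\frac12|\ve|^2-\ve_\eps\cdot\ve$, and of $\int_\Omega\psi_\eps\Div\xi$. We use \eqref{weak} with $\ze=\ve$, \eqref{weaklimit} with $\ze=\we$, and $\int_\Omega\ve\cdot(\nabla\ve)\ve_\eps=0$. This gives
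\[
\frac d{dt}\int_\Omega\frac12|\ve|^2-\ve_\eps\cdot\ve=\|\nabla\ve_\eps\|^2-\|\nabla\we\|^2-\int_\Omega\Big(\we\cdot(\nabla\ve)\we+\sigma\chi\we\cdot\nabla\Div\xi+\eps\nabla\varphi_\eps\cdot(\nabla\ve)\nabla\varphi_\eps\Big).
\]
Since $\Div\ve=0$, we have $D_t\Div\xi=\Div(D_t\xi-(\nabla\ve)\xi)$. So \eqref{transport} gives
\[
\frac d{dt}\int_\Omega\psi_\eps\Div\xi=\int_\Omega\Big(-\nabla\psi_\eps\cdot(D_t\xi-(\nabla\ve)\xi)+\psi_\eps\we\cdot\nabla\Div\xi-\frac m\eps H_\eps s\Div\xi\Big).
\]
We integrate both identities in time and add them to \eqref{energy}. The terms containing $H_\eps$ combine on the left-hand side to
\[
\frac m\eps H_\eps(H_\eps+s\Div\xi)=\frac1\lambda N^2-\frac m\eps Nb\Div\xi.
\]
The integrals of $\we\cdot(\nabla\ve)\we$ and $u\,\we\cdot\nabla\Div\xi$ are bounded by $C\Ec+C\sqrt\Ec\|\nabla\we\|$, by Lemma~\ref{lem_bulk}. The remaining integrand on the right-hand side is the negative of
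\begin{align*}
&(\qe+b\xi)\cdot(\nabla\ve)(\qe+b\xi)+b(\qe+b\xi)\cdot(D_t\xi-(\nabla\ve)\xi)\\
&\qquad=\qe\cdot(\nabla\ve)\qe+b\,\qe\cdot\big(D_t\xi+(\nabla\ve)^\top\xi\big)+\tfrac12b^2D_t|\xi|^2.
\end{align*}
By \eqref{calib} this expression differs from $ab\,\xi\cdot\qe$ by at most $Ce$.
\end{proof}

\subsection{Two Estimates at a Fixed Time}

In this subsection $t$ is any time with $\varphi_\eps(t)\in H^2(\Omega)$. In particular, $\qe\in H^1(\Omega)^d\subseteq L^6(\Omega)^d$. The mobility plays no role in the two lemmas.

\begin{lemma}[\textbf{Relative First Variation}]\label{lem_var}
For all $\eta\in W^1_6(\Omega)$,
\[
\Big|\frac1\eps\int_\Omega\eta N(b-\rho)-\int_\Omega b\,\qe\cdot\nabla\eta\Big|\le C\int_\Omega(|\eta|+|\nabla\eta|)e+|\eta|b\sqrt e.
\]
\end{lemma}

\begin{proof}
By \eqref{alg}, the energy density $\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps W(\varphi_\eps)$ equals $e+b(b-\rho)$. Therefore
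\begin{align*}
H_\eps\nabla\varphi_\eps&=\nabla\big(e+b(b-\rho)\big)-\Div\big((\qe+b\xi)\otimes(\qe+b\xi)\big),\\
\tfrac1\eps N(b-\rho)&=H_\eps\,\xi\cdot\nabla\varphi_\eps+b(b-\rho)\Div\xi.
\end{align*}
We test the first identity with the compactly supported field $\eta\xi$ and insert the result into the second. Using $\xi\cdot(\qe+b\xi)=b-\rho$, we find
\[
\frac1\eps\int_\Omega\eta N(b-\rho)=\int_\Omega\nabla\eta\cdot\big((b-\rho)\qe-e\xi\big)+\eta\big((\qe+b\xi)\cdot(\nabla\xi)(\qe+b\xi)-e\Div\xi\big).
\]
Now $|\rho||\qe|\le Ce$, and by \eqref{calib}
\[
|(\qe+b\xi)\cdot(\nabla\xi)(\qe+b\xi)|\le C\big(|\qe|^2+b|\qe|+b^2\sqrt k\big)\le C(e+b\sqrt e).\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Quartic Estimate}]\label{lem_quartic}
We have
\[
\int_{\{b>0\}}|a|\frac{|\qe|^4}{b^2}\le C\big(E+\|N\|^2\big).
\]
\end{lemma}

\begin{proof}
We have $\eps\nabla b=s'(\qe+b\xi)$ and $\sqrt\eps H_\eps=-\eps^{3/2}\Delta\varphi_\eps+s'b$. Since $\xi$ is a gradient, it follows that
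\[
\eps\Div\qe=s'\rho-N,\qquad\eps(\partial_iq_j-\partial_jq_i)=-s'(q_i\xi_j-q_j\xi_i).
\]
Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on the support of $a(\cdot,t)$ for all $t$, and set $\tilde\qe:=\zeta\qe\in H^1_0(\Omega)^d$. Then
\begin{equation}\label{H1}
\eps^2\|\nabla\tilde\qe\|^2=\eps^2\|\Div\tilde\qe\|^2+\eps^2\sum_{i<j}\|\partial_i\tilde q_j-\partial_j\tilde q_i\|^2\le C\big(E+\|N\|^2\big).
\end{equation}
For $\tau>0$ let $b_\tau:=(s(\varphi_\eps)+\tau)/\sqrt\eps$ and $\Phi_\tau:=\eps^{3/2}\int_0^{\varphi_\eps}(s(y)+\tau)^{-2}\,dy$. Then $\nabla\Phi_\tau=(\qe+b\xi)/b_\tau^2$. By \eqref{s}, $|\Phi_\tau|\le C\eps/b_\tau$ with $C$ independent of $\tau$. Since $\Phi_\tau\in W^1_6$ and $|\tilde\qe|^2\tilde\qe\in W^1_{6/5}$, we may integrate by parts:
\begin{align*}
I_\tau:=\int_\Omega\frac{|\tilde\qe|^4}{b_\tau^2}&=-\int_\Omega\Phi_\tau\Div\big(\zeta|\tilde\qe|^2\tilde\qe\big)-\int_\Omega\zeta|\tilde\qe|^2\,\tilde\qe\cdot\xi\,\frac b{b_\tau^2}\\
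&\le C\int_\Omega\frac{|\tilde\qe|^2}{b_\tau}\big(\eps|\nabla\tilde\qe|+|\tilde\qe|\big)\le C\sqrt{I_\tau}\,\big(\eps\|\nabla\tilde\qe\|+\|\tilde\qe\|\big).
\end{align*}
As $I_\tau$ is finite, \eqref{H1} gives $I_\tau\le C(E+\|N\|^2)$. Now let $\tau\to0$.
\end{proof}

\subsection{The Stretching Term and the Curvature Term}

We insert $N=\tilde N-\lambda g$ and use $K\|\tilde N\|=\sqrt\Dc$, $\frac m\eps\le K$, $\frac m\eps\lambda=\eps$ and \eqref{small}. This gives
\begin{equation}\label{Nbounds}
\|N\|^2\le2\lambda\Dc+C\Rc,\qquad\frac m\eps\|N\|+\|fN\|\le2\sqrt\Dc+C\sqrt\Rc.
\end{equation}

\begin{lemma}\label{lem_stretch}
For almost every $t$,
\begin{align}
\Big|\int_\Omega ab\,\xi\cdot\qe-\int_\Omega gN\Big|&\le C\big(\lambda\Dc+\sqrt{\Dc\Rc}+\Rc\big),\label{stretch}\\
\frac m\eps\Big|\int_\Omega Nb\Div\xi\Big|&\le C\big(\sqrt{\Dc\Rc}+\Rc\big).\label{curv}
\end{align}
\end{lemma}

\begin{proof}
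Lemma~\ref{lem_var} with $\eta=m\Div\xi$ bounds the left-hand side of \eqref{curv} by
\[
C\Big(\frac m\eps\|N\|+m\|b\|\Big)\sqrt E+CE.
\]
So \eqref{curv} follows from \eqref{Nbounds} and \eqref{small}.

For \eqref{stretch} we take $\eta:=\eps af(\varphi_\eps)$. Let $L:=\{|Z(\varphi_\eps)|<K\}$, and note that $b>0$ on $L$. Since $Z'=1/s$,
\[
\nabla\eta=\eps f\nabla a+1_L\,a\Big(\xi+\frac{\qe}b\Big).
\]
The two integrals on the left-hand side in Lemma~\ref{lem_var} are therefore
\begin{align*}
\frac1\eps\int_\Omega\eta N(b-\rho)&=\int_\Omega gN-\int_\Omega afN\rho,\\
\int_\Omega b\,\qe\cdot\nabla\eta&=\int_\Omega ab\,\xi\cdot\qe-\int_{\Omega\setminus L}ab\,\xi\cdot\qe+\int_La|\qe|^2+\eps\int_\Omega fb\,\qe\cdot\nabla a.
\end{align*}
As $\eps|f|\le1$, the lemma bounds the left-hand side of \eqref{stretch} by
\[
C\big(\|fN\|+\|b\|_{L^2(\Omega\setminus L)}+\eps\|fb\|\big)\sqrt E+CE+C\int_L|a|\frac{|\qe|}b\,e.
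\]
The first two terms are at most $C(\sqrt{\Dc\Rc}+\Rc)$ by \eqref{Nbounds}, \eqref{moments} and \eqref{small}. In the last term we use
\[
\frac{|\qe|}b\,e=\frac{|\qe|^3}{2b}+\frac12kb|\qe|\le\frac{|\qe|^4}{4b^2}+e.
\]
By Lemma~\ref{lem_quartic} and \eqref{Nbounds}, that term is at most $C(E+\|N\|^2)\le C(\lambda\Dc+\Rc)$.
\end{proof}

\section{Evolution of the Bulk Error and of the Corrector}\label{sec_corr}

Both $\Eb$ and $\Eco$ are absolutely continuous in time, by \eqref{transport}.

\begin{lemma}[\textbf{Bulk Error Estimate}]\label{lem_bulkev}
For almost every $t$,
\[
\frac d{dt}\Eb\le C\big(\Rc+\sqrt\Rc\,\|\nabla\we\|+\sqrt{\Dc\Rc}\big).
\]
\end{lemma}

\begin{proof}
Since $\Omega_t^+$ is transported by $\ve$, we have $\frac d{dt}\int_\Omega\chi\vartheta=\int_\Omega\chi D_t\vartheta$. Also $\int_\Omega\chi\,\we\cdot\nabla\vartheta=0$, because $\vartheta=0$ on $\Gamma_t$. Hence \eqref{transport} and \eqref{N} give
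\[
\frac d{dt}\Eb=\int_\Omega u(D_t\vartheta+\we\cdot\nabla\vartheta)+\int_\Omega\vartheta b\Big(\frac m\eps N-mb\Div\xi\Big).
\]
The function $D_t\vartheta$ is Lipschitz and vanishes on $\Gamma_t$, so $|D_t\vartheta|\le C|\vartheta|$. Moreover, $\|\vartheta b\|\le C\sqrt E$. The claim follows from Lemma~\ref{lem_bulk}, \eqref{Nbounds} and \eqref{small}.
\end{proof}

The next lemma contains the cancellation behind the improved rate. It says that $\int_\Omega g\tilde N$ is a time derivative up to terms of second order.

\begin{lemma}[\textbf{Corrector Estimate}]\label{lem_corr}
For admissible $r$ and almost every $t$,
\[
\Big|\frac d{dt}\Eco+\int_\Omega g\tilde N\Big|\le C\Rc+C_r\lambda\|\nabla\we\|\big(1+\eps^{-1/r}E^{1-1/r}\big).
\]
\end{lemma}

\begin{proof}
We apply \eqref{transport} with $F=G$ and $\zeta=a$. Since $G'=fs$ and $\frac\lambda\eps\cdot\frac m\eps=1$,
\[
\frac d{dt}\,\frac\lambda\eps\int_\Omega aG(\varphi_\eps)=\lambda\int_\Omega(D_ta+\we\cdot\nabla a)\gamma b^2-\int_\Omega g\sqrt\eps H_\eps.
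\]
Here $\sqrt\eps H_\eps=\tilde N-\lambda g-\eps b\Div\xi$. The transport theorem for surfaces gives
\[
\frac d{dt}\int_{\Gamma_t}a=\int_{\Gamma_t}\big(D_ta+a\Div_{\Gamma_t}\ve\big)=\int_{\Gamma_t}\big(D_ta-a^2\big).
\]
Consequently,
\begin{align*}
\frac d{dt}\Eco+\int_\Omega g\tilde N={}&\lambda\Big(\int_\Omega(D_ta)\gamma b^2+\kappa_K\int_{\Gamma_t}D_ta\Big)+\lambda\Big(\int_\Omega a^2f^2b^2-\kappa_K\int_{\Gamma_t}a^2\Big)\\
&+\eps\int_\Omega a(\Div\xi)fb^2+\lambda\int_\Omega(\we\cdot\nabla a)\gamma b^2.
\end{align*}
To the first three terms we apply \eqref{conc} with $\omega=\gamma$, $f^2$ and $f$, respectively. By \eqref{kappa} and $\av f=0$, the surface integrals cancel up to $C\lambda^3$. The sum of these terms is therefore bounded in modulus by
\[
C\lambda\big(\sqrt\Rc+K^2\Ec\big)+C\lambda^3+C\eps\big(\sqrt\Rc+K\Ec\big)\le C\Rc.
\]
The last term is estimated by \eqref{trace} with $z=|\we|$.
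\end{proof}

\section{Proof of Theorem~\ref{th_stab} (Stability Estimate)}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{th_stab}]
The function $\Ec$ is bounded by \eqref{energy}, and $\Dc$ is integrable. We combine Lemmas~\ref{lem_rel}, \ref{lem_stretch} and~\ref{lem_bulkev} with the identity
\[
\frac1\lambda\|N\|^2+\int_\Omega gN=\Dc-\int_\Omega g\tilde N.
\]
The resulting error terms are bounded by $C(\lambda\Dc+\sqrt{\Dc\Rc}+\sqrt\Rc\|\nabla\we\|+\Rc)$. For $\lambda\le\lambda_0$ with $\lambda_0$ small, this is at most $\frac14(\Dc+\|\nabla\we\|^2)+C\Rc$. Hence for all $T\in[0,T_0]$
\begin{equation}\label{master}
\Ec(T)+\frac34\int_0^T\|\nabla\we\|^2+\Dc\,dt\le\Ec(0)+\int_0^T\!\!\int_\Omega g\tilde N\,dx\,dt+C\int_0^T\Rc\,dt.
\end{equation}
By Young's inequality and \eqref{moments},
\[
\int_\Omega g\tilde N\le\frac14\Dc+\lambda\|g\|^2\le\frac14\Dc+C(\lambda+E).
\]
Gronwall's lemma now gives \eqref{stab1}.

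To prove \eqref{stab2} we use Lemma~\ref{lem_corr} instead. It yields
\[
\int_0^T\!\!\int_\Omega g\tilde N\,dx\,dt\le\Eco(0)-\Eco(T)+\int_0^T\frac14\|\nabla\we\|^2+C_r\Rc+C_r\lambda^2\eps^{-2/r}\Ec^{2-2/r}\,dt.
\]
We insert this into \eqref{master} and use \eqref{corrsmall}. With some $C_1=C_1(r)\ge1$ we obtain
\[
\Ec(T)+\int_0^T\|\nabla\we\|^2+\Dc\,dt\le Y(T):=C_1\Rc(0)+C_1\int_0^T\Ec\big(1+\lambda^2\eps^{-2/r}\Ec^{1-2/r}\big)\,dt.
\]
Let $C_2:=C_1\exp(2C_1T_0)$ and $c_r:=1/(2C_2)$. The function $Q:=\lambda^2\eps^{-2/r}Y^{1-2/r}$ is continuous, and $Q(0)\le\frac12$ by \eqref{cond}. On any interval $[0,T]$ on which $Q\le1$ we have $Y'\le2C_1Y$. There $Y\le C_2\Rc(0)$, and so $Q\le\frac12$ by \eqref{cond}. By continuity, $Y\le C_2\Rc(0)$ on all of $[0,T_0]$. This proves \eqref{stab2}.
\end{proof}

\section{Proof of Theorem~\ref{th_lower} (Lower Bound)}\label{sec_lower}

A solution close to the limit flow must nearly share its energy balance, so its Allen-Cahn dissipation is small. On the other hand, a change of area and the curvature of the interface each force a definite amount of dissipation. We only use those results above that hold for all $m>0$.

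\begin{proof}[Proof of Theorem~\ref{th_lower}]
Let $\Theta:=\Err+\mathcal I_\eps$, $\Dc_0:=\frac m\eps\|H_\eps\|^2$ and $A(t):=\Hc^{d-1}(\Gamma_t)=-\int_\Omega\chi\Div\xi$. We may assume $\Theta\le\Theta_0$ for a small constant $\Theta_0\in(0,1]$, since otherwise there is nothing to prove.

\emph{Step 1: Comparison of the energy balances.} Taking $\ze=\ve$ in \eqref{weaklimit} gives
\[
\frac d{dt}\Big(\frac12\|\ve\|^2+\sigma A\Big)+\|\nabla\ve\|^2=0.
\]
We subtract this from \eqref{energy}. The difference of the two energies is $E+\int_\Omega(\ve\cdot\we+u\Div\xi)$. By Lemma~\ref{lem_xi},
\[
\|\nabla\ve_\eps\|^2-\|\nabla\ve\|^2=\|\nabla\we\|^2-2\int_\Omega\Delta\ve\cdot\we\ge-C\Theta.
\]
Since $E(0)\le\mathcal I_\eps$, we conclude that
\begin{equation}\label{budget}
\sup_{[0,T_0]}E+\int_0^{T_0}\Dc_0\,dt\le C\Theta.
\end{equation}
In particular, $\|b\|+\sqrt\eps\|\nabla\varphi_\eps\|\le C$ by \eqref{mass}.

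\emph{Step 2: The cost of changing the area.} By \eqref{layer} with $\omega=1$, we have for every $t$
\[
\Big|\int_\Omega b^2-\sigma A(t)\Big|=\Big|\int_\Omega u\Div\xi+b\rho\Big|\le C\sqrt\Theta.
\]
On the other hand, \eqref{transport} with $\zeta=1$ and $F=2W/\eps$ gives
\[
\Big|\frac d{dt}\int_\Omega b^2\Big|=\frac{2m}{\eps^{3/2}}\Big|\int_\Omega s'bH_\eps\Big|\le C\sqrt{\Dc_0/\lambda}.
\]
Fix $t_1$ with $A(t_1)\ne A(0)$. Then \eqref{budget} yields
\[
\sigma|A(t_1)-A(0)|\le C\sqrt\Theta+C\sqrt{\Theta/\lambda}.
\]
For small $\Theta_0$ this implies $\Theta\ge c\lambda$.

\emph{Step 3: The cost of curvature.} Lemma~\ref{lem_var} with $\eta=\Div\xi$ gives, for almost every $t$,
\[
\Big|\int_\Omega(\Div\xi)H_\eps\,\xi\cdot\nabla\varphi_\eps+\int_\Omega(\Div\xi)^2\,\xi\cdot\nabla\psi_\eps\Big|\le C\sqrt\Theta.
\]
The first integral is at most $C\|H_\eps\|/\sqrt\eps=C\sqrt{\Dc_0/m}$ in modulus. An integration by parts shows that the second differs from $\sigma\int_{\Gamma_t}H^2$ by at most $C\|u\|_{L^1(\Omega)}\le C\Theta$. Integrating in time and using \eqref{budget}, we get
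\[
\sigma\int_0^{T_0}\!\!\int_{\Gamma_t}H^2\,d\Hc^{d-1}dt\le C\sqrt\Theta+C\sqrt{\Theta/m}.
\]
The left-hand side is positive, because no closed hypersurface in $\R^d$ has $H\equiv0$. For small $\Theta_0$ it follows that $\Theta\ge cm$. Together with Step~2 this proves the theorem.
\end{proof}

\end{document}
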